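# Random lozenge tilings of sawtooth polygons. Optimal rate and exact range of the Gaussian free field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider uniformly random Gelfand–Tsetlin patterns with a fixed top row, that is, lozenge tilings of the polygons for which Petrov [*Ann. Probab.* **43** (2015) 1–43] proved Gaussian free field fluctuations. We replace his limit theorem by an estimate that holds for every top row, with no scaling assumption and with constants independent of the polygon. The error is governed by one local parameter $M$, and we compute its leading term. For a polygon of fixed shape and size $N$ this gives the rate $1/N$, which is optimal. For an arbitrary sequence of such polygons, observed in arbitrary windows, the fluctuations converge to the Gaussian free field if and only if $M\to\infty$.

## 1. Introduction and main results

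We first fix the model and recall what is known about it. The new results are in Section 1.4.

### 1.1. The model and its height function

Take half-integers $A_1<B_1<\dots<A_k<B_k$, $k\ge2$, and put
$$T=\mathbb Z\cap\bigcup_l(A_l,B_l),\qquad N=|T|.$$
These data define a polygon $\mathbf P$ with $3k$ sides in the strip $0\le n\le N$ of the $(x,n)$ plane. Its lozenge tilings are in bijection with integer arrays $\{\mathsf x^n_j:1\le j\le n\le N\}$ that have top row $T$ and satisfy
$$\mathsf x^n_{j+1}<\mathsf x^{n-1}_j\le \mathsf x^n_j;$$
see Petrov (2015), Sections 1.2 and 2.1. We choose the array uniformly at random and set
$$h(x,n)=\#\{j:\mathsf x^n_j>x\}.$$
This is $n$ minus Petrov's height function, so the fluctuations differ only by a sign. For real $p=(x,n)$ we put $h(p)=h(\lfloor x\rfloor,\lfloor n\rfloor)$. The polygon is not rescaled, and nothing is assumed about $k$ or about the lengths of the sides.

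### 1.2. Complex structure and the local parameter

For $p=(x,n)$ with $0<n<N$, the *action* is the following function on the upper half plane $\mathbb H$:
$$\mathsf S_p(z)=\sum_{l=1}^k\int_{A_l}^{B_l}\ln(z-t)\,dt-\int_{x-N+n}^{x}\ln(z-t)\,dt .$$
It has at most one critical point $\mathsf w=\mathsf w(p)\in\mathbb H$, which solves
$$(\mathsf w-x)\prod_l(\mathsf w-A_l)=(\mathsf w-x+N-n)\prod_l(\mathsf w-B_l).\tag{1.1}$$
The points for which $\mathsf w(p)$ exists form the liquid region $\mathcal D$, and $\mathsf w:\mathcal D\to\mathbb H$ is a diffeomorphism [Petrov (2015), Proposition 4.3]. This is the complex structure of Kenyon and Okounkov (2007). Our large parameter is
$$M(p)=|\mathsf S_p''(\mathsf w(p))|\,(\Im \mathsf w(p))^2,$$
with $M(p)=0$ outside $\mathcal D$. For orientation, in a polygon of fixed shape $M$ has order $N$ in the bulk. It has order $(\ell/N^{1/3})^{3/2}$ at distance $\ell$ from a regular point of the frozen boundary.

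We also need the *lattice action*. For a lattice point $p$ put $I_p=\{x-N+n+1,\dots,x\}$ and
$$S_p(z)=\sum_{t\in T}\ln(z-t)-\sum_{t\in I_p}\ln(z-t).$$
For real $p$ we round down first. If $M(p)$ is large, then $S_p$ has a unique critical point $\omega(p)\in\mathbb H$, at hyperbolic distance $O(1/M(p))$ from $\mathsf w(p)$; see Section 3.

### 1.3. Gaussian free field and earlier work

The Gaussian free field $\mathsf{GFF}$ on $\mathbb H$ is the centered Gaussian generalized function with covariance
$$\mathcal G(z,w)=-\frac1{2\pi}\ln\Big|\frac{z-w}{z-\bar w}\Big|.$$
Petrov (2015), Theorems 1.2 and 1.3, building on Kenyon (2008) and Borodin and Ferrari (2014), treats the following regime:

> (P) The number $k$ is fixed, and $A_l/N$, $B_l/N$ tend to $2k$ distinct limits with errors $O(1/N)$.

He shows that the moments of $\sqrt\pi(h-\mathbb Eh)$ at distinct macroscopic points of the liquid region converge to those of $\mathsf{GFF}\circ\mathsf w$, and that the field converges weakly.

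Bufetov and Gorin (2018) extended the convergence to top rows with a general limiting profile. Huang (2020) and Borot, Gorin and Guionnet (2026) covered further classes of domains. Huang (2026) proved the Kenyon–Okounkov conjecture for simply connected polygons whose liquid region is connected and whose boundary forces no interior height. All of these tiling theorems concern domains with a macroscopic limit.

On the edge scale, the free field has been obtained from Airy line ensembles by Dimitrov, Fu and Zhou (2026) and Gorin and Zhang (2026). For nonintersecting Brownian motions, Keles (2025) proves multi-time Fisher–Hartwig asymptotics. We know of no earlier result that gives the true order of the error in Petrov's theorem, or that decides for which sequences of top rows its conclusion holds.

### 1.4. Results

Let $\kappa$ denote the joint cumulant and $\operatorname{dist}$ the hyperbolic distance in $\mathbb H$. For $p_1,\dots,p_s\in\mathcal D$ put $\mathsf w_j=\mathsf w(p_j)$ and
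$$M=\min_jM(p_j),\qquad \delta=\min\Big(1,\min_{j\ne k}\operatorname{dist}(\mathsf w_j,\mathsf w_k)\Big),\qquad R=\max_{j,k}\operatorname{dist}(\mathsf w_j,\mathsf w_k).$$

**Theorem 1.1 (Uniform estimate).** *For each $s\ge2$ there is a constant $C$, depending only on $s$, with the following property. For every polygon $\mathbf P$ and all $p_1,\dots,p_s\in\mathcal D$ such that*
$$M\delta^2\ge C\big(R+\ln(2+M)\big),\tag{1.2}$$
*we have*
$$\Big|\kappa\big(h(p_1),\dots,h(p_s)\big)-\frac{1_{s=2}}\pi\,\mathcal G(\mathsf w_1,\mathsf w_2)\Big|\le\frac C{M\delta^2}.\tag{1.3}$$

To describe the error, write
$$S_j=S_{p_j},\qquad \omega_j=\omega(p_j),\qquad M_j=|S_j''(\omega_j)|(\Im\omega_j)^2,$$
and put $\mathcal G_{jk}=\mathcal G(\omega_j,\omega_k)$ and $\partial\mathcal G_{jk}=\partial_z\mathcal G(z,\omega_k)|_{z=\omega_j}$.

**Theorem 1.2 (First correction).** *Under (1.2), with an implied constant depending only on $s$,*
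$$
\begin{aligned}
\kappa\big(h(p_1),\dots,h(p_s)\big)={}&\frac{1_{s=2}}\pi\,\mathcal G_{12}
+1_{s=3}\,\frac4\pi\sum_j\Im\frac{\prod_{k\ne j}\partial\mathcal G_{jk}}{S_j''(\omega_j)}\\
&-\sum_j\frac1{4\pi M_j}\Im\Big(e^{2i\Im S_j(\omega_j)}\prod_{k\ne j}2i\mathcal G_{jk}\Big)+O\big((M\delta^2)^{-3/2}\big).
\end{aligned}\tag{1.4}
$$

The oscillating sum is a multipoint analogue of the correction to the GUE density studied by Garoni, Forrester and Frankel (2005). Because of it, the higher cumulants are no smaller than the third one.

**Corollary 1.3 (Optimal rate).** *In regime (P), at distinct macroscopic points of the limiting liquid region, the cumulants and moments of $h-\mathbb Eh$ converge with error $O(1/N)$, locally uniformly in the points. For no $s\ge2$ is the error in the $s$th cumulant locally uniformly $o(1/N)$.*

At a single point no hypothesis is needed.

**Theorem 1.4 (One point).** *For every $r\ge2$, every polygon and every $p=(x,n)$ with $1\le n<N$, the $r$th cumulant of $h(p)$ equals*
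$$\frac{1_{r=2}}{2\pi^2}\ln\big(1+M(p)\big)+O(1),$$
*with an implied constant depending only on $r$.*

Finally, let $\mathbf P_\nu$ be any sequence of polygons of our class. Let $f_\nu$ be any conformal automorphisms of $\mathbb H$; they select the window in which the tiling is observed. With $h$, $\mathsf w$ and $M$ taken for $\mathbf P_\nu$, put
$$H_\nu(z)=\sqrt\pi\,(h-\mathbb Eh)\big(\mathsf w^{-1}(f_\nu(z))\big),\qquad \mathsf M_\nu=M\big(\mathsf w^{-1}(f_\nu(i))\big).$$

**Theorem 1.5 (Exact range).** *The fields $H_\nu$ converge weakly to $\mathsf{GFF}$ if and only if $\mathsf M_\nu\to\infty$. In that case they converge in law in $H^{-\epsilon}_{\rm loc}(\mathbb H)$ for every $\epsilon>0$. Moreover, the $s$th joint moments of their pairings with fixed bounded, compactly supported functions converge with error $O\big((\ln\mathsf M_\nu)^{s/2+1}/\mathsf M_\nu\big)$.*

Thus the number of sides may grow, the top row may have many scales and no limit, and the window may shrink toward the frozen boundary, a cusp or a tangency point. We do not obtain multipoint asymptotics outside the range (1.2), and we do not claim that the logarithms in Theorem 1.5 are needed. The proofs use the sawtooth shape of the domain.

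### 1.5. Strategy of the proof and organization of the paper

Summing the correlation kernel along paths to the boundary requires edge asymptotics, and these depend on the fine structure of $T$. We work directly with the generating function of the heights.

In Section 2 we write this function as a finite determinant. Section 3 contains estimates on the action that hold for all $T$. In Section 4 we express the determinant through an arbitrary flat connection on $\mathbb H$ with suitable boundary behavior. In Section 5 we build such a connection by hand near the critical points and complete it by an exponentially small correction, so that no global contours are needed. Section 6 completes the proofs.

Several ideas come from elsewhere. Studying dimer heights through variations of determinants of Cauchy–Riemann operators, in the manner of Quillen (1985), is due to Dubédat (2015). Replacing contours by $\bar\partial$ data goes back to McLaughlin and Miller (2008). A variational formula related to Proposition 4.2 appears in Bertola, Grava and Orsatti (2023).

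Below, $C$ and $c$ are positive constants depending only on $s$ and $r$. Integrals of functions over planar sets are taken with respect to area. We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\sigma(z,u)=|z-u|/(\langle z\rangle\langle u\rangle)\le1$.

## 2. Determinantal structure of the heights

In this section $T$ is any set of $N$ integers. Fix lattice points $p_j=(x_j,n_j)$ with $1\le n_j\le N-1$, $j=1,\dots,s$. Put
$$h_j=h(p_j),\quad m_j=N-n_j,\quad b_j=x_j+\tfrac12,\quad a_j=b_j-m_j,\quad I_j=\mathbb Z\cap(a_j,b_j),$$
and $m_0=N$. Number the points so that $a_1\le\dots\le a_s$.

### 2.1. The generating function

Let $L_jf$ be the polynomial of degree $<m_j$ that agrees with $f$ on $I_j$. Given a polynomial $f_0$ of degree $<N$, define
$$f_j=f_{j-1}+\xi_j(f_{j-1}-L_jf_{j-1}).$$
Put $(\mathcal Tf_0)(t)=f_j(t)$ for $a_j<t<a_{j+1}$, where $a_0=-\infty$ and $a_{s+1}=\infty$.

**Lemma 2.1.** *We have*
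$$\mathbb E\prod_j(1+\xi_j)^{h_j}=\frac{\det(f_0\mapsto \mathcal Tf_0|_T)}{\det(f_0\mapsto f_0|_T)}.$$

*Proof.* For functions on $\mathbb Z$ let $\nabla f(t)=f(t)-f(t-1)$ and $\mathcal P_jf=1_{t>a_j}(f-L_jf)$. Then
$$\nabla^{m_j}\mathcal P_jf=1_{t>x_j}\nabla^{m_j}f.\tag{2.1}$$
Let $\mathcal T_n$ be the product of the operators $1+\xi_j\mathcal P_j$ with $n_j\le n$, those with smaller $n_j$ acting first. Choose polynomials $e_k$ with $\nabla^{N-k}e_k=1$. We claim that the sum of $\prod_{j:n_j\le n}(1+\xi_j)^{h_j}$ over the first $n-1$ rows, given the $n$th row $y$, equals
$$\det\big[(\nabla^{N-n}\mathcal T_ne_k)(y_l)\big]_{k,l\le n}.$$
This follows by induction on $n$ from (2.1), from $\mathcal T_{n-1}e_n=e_n$, and from the standard identity
$$\sum_{y'\text{ interlacing }y}\det[\nabla\phi_k(y'_l)]_{k,l<n}=\det[\phi_k(y_l)]_{k,l\le n},\qquad\phi_n=1 .$$
The case $n=N$ is the lemma with $\mathcal T_N$ in place of $\mathcal T$.

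Suppose that $a_j\le a_k$ and $m_j\le m_k$. Then $\mathcal P_kf$ vanishes to the left of $b_j$, so $\mathcal P_j\mathcal P_k=\mathcal P_k$. To the right of $a_k$, the function $f-\mathcal P_jf$ is a polynomial of degree $<m_k$, so also $\mathcal P_k\mathcal P_j=\mathcal P_k$. Hence the factors of $\mathcal T_N$ can be rearranged to act in the order $j=1,\dots,s$. In that order they give $\mathcal T$. $\square$

### 2.2. A rigidity property

We use formal parameters. Fix $r\ge1$ and let
$$\mathfrak A=\mathbb R[\theta_1,\dots,\theta_s]/(\theta_1^{r+1},\dots,\theta_s^{r+1}),\qquad \mathfrak m=(\theta_1,\dots,\theta_s).$$
Estimates for elements of $\mathfrak A$, or of its complexification, are meant coefficientwise.

Perturb the $a_j,b_j$ slightly, so that $a_1<\dots<a_s$ and there are no ties among the $b_j$ or among the differences $m_j=b_j-a_j$. The perturbed values serve only to define
$$\mathbf a=\{(j,k):a_k<a_j\},\quad\mathbf b=\{(j,k):b_k>b_j\},\quad\mathbf m=\{(j,k):m_k<m_j\}.$$
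Since $(a_j-a_k)+(b_k-b_j)+(m_j-m_k)=0$, every pair $j\ne k$ belongs to one or two of these sets.

A *datum* consists of $s\times s$ matrices $U,V,W\equiv1\pmod{\mathfrak m}$, a vector $\rho\in\mathfrak m^s$ and a vector $\gamma$ of units of $\mathfrak A$, such that:

- $U$ and $V$ have unit diagonal;
- the off-diagonal entries of $U,V,W$ are supported on $\mathbf a,\mathbf b,\mathbf m$, respectively;
- $V=W(U-\rho\gamma^{\mathsf T})$.

Let $\mathcal V$ be the module of polynomial vectors $v=(v_0,\dots,v_s)$ with $\deg v_j<m_j$. Define $\ell=(\ell_1,\dots,\ell_s)$ by $(v_1,\dots,v_s)^{\mathsf T}=U\ell+\rho v_0$. Let $\tau$ be the determinant of the map
$$v\mapsto\Big(\big(v_0(t)+\textstyle\sum_{k:a_k<t}\gamma_k\ell_k(t)\big)_{t\in T},\ \ell_1|_{I_1},\dots,\ell_s|_{I_s}\Big)\tag{2.2}$$
on $\mathcal V$, divided by the determinant of $v\mapsto(v_0|_T,v_1|_{I_1},\dots,v_s|_{I_s})$.

**Proposition 2.2.** *For every datum, $\tau=\mathbb E\prod_jW_{jj}^{-h_j}$.*

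*Proof.* Put $1+\xi_j=W_{jj}^{-1}$. We first construct one datum with this diagonal. Take $U_{jk}=-\xi_j$ for $k<j$, $\rho_j=-\xi_j$ and $\gamma_j=1$. Then $U-\rho\gamma^{\mathsf T}$ is upper triangular with diagonal entries $1+\xi_j$. Each pair $j<k$ lies in $\mathbf b\cup\mathbf m$. By induction on the power of $\mathfrak m$, this matrix therefore factors as $W^{-1}V$ with $V,W$ upper triangular and of the required form.

For this datum, $v_j=\ell_j-\xi_jf_{j-1}$, where $f_j=v_0+\ell_1+\dots+\ell_j$. The equations $\ell_j|_{I_j}=0$ give $\ell_j=\xi_j(f_{j-1}-L_jf_{j-1})$. Taking a Schur complement and using Lemma 2.1 proves the claim for this datum.

Next let $Z=1+zE_{jk}$, where $z\in\mathfrak m$ and $E_{jk}$ is a matrix unit. The following moves preserve $\tau$ and the diagonal of $W$.

1. For $(j,k)\in\mathbf a\cap\mathbf m$, replace $(U,\rho,W)$ by $(ZU,Z\rho,WZ^{-1})$. This is a unipotent change of variables in $\mathcal V$.
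2. For $(j,k)\in\mathbf b\cap\mathbf m$, replace $(V,W)$ by $(ZV,ZW)$.
3. For $(j,k)\in\mathbf a\cap\mathbf b$, replace $(U,V,\gamma^{\mathsf T})$ by $(UZ,VZ,\gamma^{\mathsf T}Z)$. Since $I_k\supset I_j$, this adds multiples of the rows $\ell_k|_{I_k}$ of (2.2) to other rows.
4. For an invertible diagonal matrix $E$, conjugate $U,V,W$ by $E$ and replace $(\rho,\gamma)$ by $(E\rho,E^{-1}\gamma)$.

It remains to connect any two data with the same diagonal of $W$. By move 4 we may take all $\gamma_j=1$ in both. Suppose that they agree modulo $\mathfrak m^q$, $q\ge1$. Their differences satisfy
$$\Delta V\equiv\Delta W+\Delta U-\Delta\rho\,\gamma^{\mathsf T}\pmod{\mathfrak m^{q+1}}.$$
The diagonal gives $\Delta\rho\equiv0$. If $(j,k)$ lies in only one of the three sets, the difference in that entry vanishes. If it lies in two, one of moves 1–3 with $z\in\mathfrak m^q$ removes the difference. Move 4 with $E\equiv1\pmod{\mathfrak m^q}$ then restores $\gamma$. The data now agree modulo $\mathfrak m^{q+1}$, and $\mathfrak m$ is nilpotent. $\square$

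### 2.3. Changing the top row

Let $s=1$, and regard the law of $h$ as a function of $T$ and $I=\mathbb Z\cap(a,b)$.

**Lemma 2.3.** *(i) The law depends only on the three sets $T\cap(-\infty,a)$, $I\setminus T$ and $T\cap(b,\infty)$. It does not change when all three are dilated by a positive integer.*

*(ii) If $|\#(T\cap(t,\infty))-\#(\tilde T\cap(t,\infty))|\le K$ for all $t$, then the heights for $(T,I)$ and $(\tilde T,I)$ can be coupled so that $|h-\tilde h|\le K$.*

*Proof.* (i) The rows indexed by $T\cap I$ are the same in both determinants of Lemma 2.1. We may therefore restrict to polynomials $f_0=\tilde f\prod_{t\in T\cap I}(z-t)$. After this factor is canceled, $L_1$ becomes interpolation of $\tilde f$ on $I\setminus T$. The resulting ratio involves only the three sets and is invariant under dilations.

(ii) Add a point $t$ to $T$. By Lemma 2.1, the law of the new height tends to that of $h$ as $t\to-\infty$, and to that of $h+1$ as $t\to+\infty$. Now add $K$ points to $T$ far to the right, and add points to $\tilde T$ far to the left until the sizes agree. The first row then dominates the second coordinatewise. So do the arrays under a suitable coupling, because the single-particle heat-bath dynamics is monotone. Thus $\tilde h$ is stochastically at most $h+K$. By symmetry it is at least $h-K$, and the quantile coupling gives the claim. $\square$

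## 3. Critical points of the action

Both actions have the form
$$S(z)=\int\ln(z-t)\,\nu(dt),\qquad (t-a)(t-b)\,\nu(dt)\ge0,\tag{3.1}$$
where $\nu$ is a compactly supported signed measure with no atoms at $a,b$. To a critical point $\omega\in\mathbb H$ we attach $M=|S''(\omega)|(\Im\omega)^2$, which is invariant under real affine changes of $z$. Uniqueness of $\omega$ for general top rows is known; see Duse and Metcalfe (2015). We need a quantitative version.

**Lemma 3.1.** *Let $\nu\neq0$ and $S'(\omega)=0$ with $\omega\in\mathbb H$. Then $\nu(\mathbb R)>0$, and $\omega$ is simple and is the only critical point in $\mathbb H$. In the affine coordinate in which $\omega=i$,*
$$S'(z)=S''(i)(z-i)e^{u(z)},\qquad |u(z)|\le C\operatorname{dist}(z,i),\tag{3.2}$$
$$|S(z)-S(i)|\le\frac{CM\langle z\rangle^4}{\sigma(z,a)\sigma(z,b)}\ln\frac{2\langle z\rangle}{\Im z}.\tag{3.3}$$

*Proof.* Put $\varrho(z)=(z-a)(z-b)/(z^2+1)$. As a function of $t$, the quotient $(\varrho(z)-\varrho(t))/(z-t)$ is a linear combination of $1/(t\pm i)$, so its $\nu$-integral vanishes. Hence
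$$\varrho(z)S'(z)=f(z):=\int\frac{\varrho(t)\,\nu(dt)}{z-t}.$$
The measure $\varrho\nu$ is positive. Thus $\Im f<0$ on $\mathbb H$, and letting $z\to\infty$ gives $\nu(\mathbb R)>0$.

It follows that $S'(z)/(z-i)$ has no zeros, and that its argument varies by at most $4\pi$. A holomorphic function with bounded imaginary part is Lipschitz in the hyperbolic metric. This proves (3.2).

We have $M=2|f(i)|/(\langle a\rangle\langle b\rangle)$, and the Schwarz–Pick lemma gives $|f(z)/f(i)|\le C\langle z\rangle^2/\Im z$. Therefore
$$|S'(z)|\le \frac{CM\langle z\rangle^2}{\sigma(z,a)\sigma(z,b)\,\Im z}.$$
Integrate vertically from $z$ to $\Re z+i\langle z\rangle$, and then along the segment to $i$. On that segment $|S'(z')|\le CM\langle z'\rangle^3$. This proves (3.3). $\square$

**Lemma 3.2.** *Let $S,\tilde S$ be of the form (3.1), and let $S$ have the critical point $i$. Suppose that $|\tilde S'-S'|\le K\le cM$ for $|z-i|\le\frac12$. Then $\tilde S$ has a critical point $\tilde\omega$ with $|\tilde\omega-i|\le CK/M$ and $|\tilde M-M|\le CK$.*

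*Proof.* By (3.2), Rouché's theorem applies on the circle $|z-i|=CK/M$. Cauchy's estimate then gives $\tilde S''(\tilde\omega)=S''(i)+O(K)$. $\square$

The function $\Im S/\pi$ is the harmonic extension of the counting function $t\mapsto\nu((t,\infty))$. If two counting functions differ by at most $K$, then $|\tilde S'-S'|\le CK/\Im z$. For $\mathsf S_p$ and $S_p$ the difference is bounded by an absolute constant. Hence, whenever $M(p)\ge C$,
$$\operatorname{dist}(\omega(p),\mathsf w(p))\le \frac C{M(p)},\qquad |S_p''(\omega(p))|(\Im\omega(p))^2=M(p)+O(1).\tag{3.4}$$
In that case $\lfloor n\rfloor\ge1$, because the mass of $\nu$ is positive.

**Lemma 3.3.** *Let $S_1,S_2$ be two actions of the same polygon, both lattice or both continuous. Suppose that their critical points are at distance $\Delta>0$. Then $M_1\le Ce^{C\Delta}M_2$. In the coordinate in which $\omega_1=i$, on the disc $\mathbb D=\{|z-3i|\le1\}$ we have*
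$$cM_1\min(1,\Delta)\le|S_1'-S_2'|\le Ce^{C\Delta}M_2\min(1,\Delta).$$

*Proof.* The function $E=S_1'-S_2'$ is the Cauchy transform of a measure that changes sign at most once. So for a suitable real $u$, the imaginary part of $(z-u)E(z)$ has constant sign. Consequently $\ln|E|$ is $C$-Lipschitz in the hyperbolic metric, and it suffices to estimate $|E(i)|=|S_2'(i)|$.

The upper bound is (3.2) for $S_2$. If the lower bound failed, Lemma 3.2 would give $S_2$ a critical point at distance less than $\Delta$ from $i$, contrary to uniqueness. Comparing the two bounds gives the first assertion. $\square$

## 4. Multipoint fluctuations and flat connections

Here we derive an exact formula for the generating function. We keep the notation of Section 2.

Let $Q_0=\prod_{t\in T}(z-t)$, and let $Q_j$ be a positive multiple of $\prod_{t\in I_j}(z-t)$. Put $D=\operatorname{diag}(Q_0,\dots,Q_s)$ and $\hat X=D^{-1}XD$, so that $\hat X_{jk}=X_{jk}Q_k/Q_j$.

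Let $\mathfrak n$ consist of the matrices $(X_{jk})_{j,k=0}^s$ over $\mathfrak A$ for which $X_{00}\in\mathfrak m$ and row $j$ is divisible by $\theta_j$ for every $j\ge1$. This is an associative algebra. It is nilpotent, because a product of two of its elements has all entries in $\mathfrak m$. A dot denotes the derivation $\sum_j\theta_j\partial_{\theta_j}$ of $\mathfrak A$.

**Definition 4.1.** A smooth $\mathfrak n$-valued 1-form $A$ on $\mathbb H$ is *admissible* if:

- it is flat, that is, $dA=A\wedge A$;
- $\hat A=O(\langle z\rangle^{-2})$;
- $A$ extends continuously to $\mathbb R\setminus\mathbb Z$, and its $dx$ component is diagonal there;
- $\vartheta_j:=\int_{\mathbb H}dA_{jj}=\int_{\mathbb R}A_{jj}$ does not lie in $\mathfrak m^2$, for $j=1,\dots,s$.

Extend $A$ to the lower half plane as its pullback under conjugation, and write $A=A_zdz+A_{\bar z}d\bar z$. Let
$$\mathcal Cf(z)=\frac1\pi\int_{\mathbb C}\frac{f(w)}{z-w},\qquad \Psi=\sum_{q\ge0}(\mathcal C\hat A_{\bar z})^q1 .$$
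The sum is finite. The matrix $\Psi$ is continuous and invertible, tends to $1$ at infinity, and satisfies $\Psi_{\bar z}=\hat A_{\bar z}\Psi$. Also $\Psi_z\in L^2$, since the Beurling transform $\partial_z\mathcal C$ is bounded on $L^2$. Put
$$\mathcal I(A)=-\frac1\pi\int_{\mathbb C}\operatorname{Tr}\Big[\dot{\hat A}_{\bar z}\big(\Psi_z\Psi^{-1}-\hat A_z\big)\Big].$$
This definition does not use flatness.

**Proposition 4.2.** *For every admissible $A$,*
$$\Big(\ln\mathbb E\,e^{\sum_j\vartheta_jh_j}\Big)^{\displaystyle\cdot}=\frac1\pi\sum_{j=1}^s\int_{\mathbb H}\Im S_j\;d\dot A_{jj}+\mathcal I(A).$$

*Proof.* In this proof the implied constants may depend on all the data.

*Step 1. Boundary values.* Solve $dg=Ag$ on $\mathbb H$ with $g\in1+\mathfrak n$ and $g(-\infty)=1$, and put $g(\bar z)=g(z)$. Then $g$ is locally Lipschitz on $\mathbb C\setminus\mathbb Z$. On the real line, $g=\Delta\tilde g$, where $\Delta(x)=\exp\int_{-\infty}^xA$ is diagonal and $\tilde g$ is constant between consecutive integers.

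Let $t\in\mathbb Z$ and $g_t=g(t-0)$. Let $D_\epsilon$ be diagonal, with entry $\epsilon$ where $Q_j(t)=0$ and entry $1$ elsewhere. On the circle $|z-t|=\epsilon$ the form $D_\epsilon^{-1}AD_\epsilon$ is bounded. Transport along this circle gives
$$D^{-1}g(z)g_t^{-1}D=1+O(|z-t|).\tag{4.1}$$
The same argument on large circles gives
$$D^{-1}gD=1+O(1/|z|),\qquad z\to\infty.\tag{4.2}$$

Let $z$ tend to $t$ from the right in (4.1). We find that, when $x$ crosses $t$, row $j$ of $\tilde g$ can change only if $Q_j(t)\ne0$. It then changes by a combination of the rows $k$ with $Q_k(t)=0$. Similarly, (4.2) shows that $(g(+\infty)-1)_{jk}=0$ unless $m_k<m_j$.

*Step 2. The boundary values form a datum.* Regard the rows of $\tilde g(x)$ as linear forms in $v_0,\dots,v_s$. Row $j\ge1$ is constant on $[a_j,b_j]$; call it $\ell_j$. Row $0$ equals $v_0+\sum_k\gamma_k(x)\ell_k$, where $\gamma_k(x)$ is $0$ for $x<a_k$ and is a constant $\gamma_k$ for $x>b_k$.

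Follow row $j$ from $[a_j,b_j]$ to $-\infty$. This gives $(v_1,\dots,v_s)^{\mathsf T}=U\ell+\rho v_0$, with $U,\rho$ as in Section 2.2. Following it to $+\infty$ shows that rows $1,\dots,s$ there have the form $V\ell+\rho'(v_0+\gamma^{\mathsf T}\ell)$, with $V$ as in Section 2.2. By Step 1, these rows also equal $W(v_1,\dots,v_s)^{\mathsf T}$, where $W$ has the required support and $W_{jj}=e^{-\vartheta_j}$.

Comparing the two expressions gives $V=W(U-\rho\gamma^{\mathsf T})$. The diagonal of this identity yields $\rho_j\gamma_j\equiv-\vartheta_j\pmod{\mathfrak m^2}$, so each $\gamma_j$ is a unit. We have obtained a datum.

Define a map on $\mathcal V$ by $\operatorname{ev}(v)=\big((g_tv(t))_j\big)_{Q_j(t)=0}$. Up to the factors $\Delta_{jj}(t)$ and row operations, this is the map (2.2). Proposition 2.2 gives
$$(\ln\det\operatorname{ev})^{\displaystyle\cdot}=\Big(\ln\mathbb E\,e^{\sum\vartheta_jh_j}\Big)^{\displaystyle\cdot}+\sum_{(t,j):Q_j(t)=0}\int_{-\infty}^t\dot A_{jj}.\tag{4.3}$$

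*Step 3. A sum of residues.* Put $Y=g^{-1}D\Psi$. Then $Y_{\bar z}=0$ off $\mathbb Z$. By (4.1), near an integer $t$ we have $Y=g_t^{-1}DH_t$ with $H_t$ holomorphic and invertible. By (4.2), $D^{-1}Y\to1$ at infinity. So $Y$ is a polynomial matrix, and a polynomial vector $v$ lies in $\mathcal V$ exactly when $Y^{-1}v=O(1/z)$.

The poles of $Y^{-1}$ are simple. The residues $R_t$ satisfy $Y(t)R_t=0$, and $R_tg_t^{-1}$ kills the coordinates $j$ with $Q_j(t)\ne0$. Expanding $Y^{-1}v$ in partial fractions gives
$$\operatorname{ev}^{-1}(e)(z)=Y(z)\sum_t\frac{R_tg_t^{-1}e_t}{z-t}.$$
Taking the trace of $\dot{\operatorname{ev}}\circ\operatorname{ev}^{-1}$, we obtain
$$(\ln\det\operatorname{ev})^{\displaystyle\cdot}=\sum_t\operatorname{Res}_{z=t}\operatorname{Tr}\big(g_t^{-1}\dot g_t\,Y'Y^{-1}\big).\tag{4.4}$$

*Step 4. Stokes' theorem.* Consider the form $\operatorname{Tr}(g^{-1}\dot g\,Y'Y^{-1})\,dz$. By (4.1), near $t$ it differs from the form in (4.4) by a bounded term. By (4.2), it is $O(|z|^{-2})$ at infinity. Moreover,
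$$\partial_{\bar z}(g^{-1}\dot g)=g^{-1}\dot A_{\bar z}g,\qquad gY'Y^{-1}g^{-1}=D\big(D^{-1}D'+\Psi_z\Psi^{-1}-\hat A_z\big)D^{-1}.$$
Hence (4.4) equals
$$\mathcal I(A)-\frac1\pi\sum_{(t,j):Q_j(t)=0}\int_{\mathbb C}\frac{(\dot A_{jj})_{\bar z}}{z-t}.$$
For $\eta=\dot A_{jj}$, reflection symmetry and integration by parts give
$$-\frac1\pi\int_{\mathbb C}\frac{\eta_{\bar z}}{z-t}=-\frac1\pi\int_{\mathbb H}\eta\wedge d\arg(z-t)=\int_{-\infty}^t\eta-\frac1\pi\int_{\mathbb H}\arg(z-t)\,d\eta .$$
The first term on the right cancels against (4.3). Finally, $\sum_{j\ge0}dA_{jj}=\operatorname{Tr}(A\wedge A)=0$ and $\Im S_j=\arg Q_0-\arg Q_j$. These identities give the stated formula. $\square$

## 5. Asymptotics of the generating function

We now construct an admissible connection for which Proposition 4.2 can be evaluated. In this section and in Section 6.1, the quantities $M,\delta,R$ are formed from the lattice data $\omega_j,M_j$. By (3.4), this affects only the constant in (1.2). We treat two settings together:

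- **(I)** $s\ge2$, $r=1$, and (1.2) holds with a large constant;
- **(II)** $s=1$, $r$ is arbitrary, $\delta=1$, $R=0$, and $M\ge M_0(r)$.

Put $\varepsilon=(M\delta^2)^{-1/2}$. We write $\mathcal N$ for any bound of the form $C(Me^R)^Ce^{-cM\delta^2}$, and we call quantities bounded by $\mathcal N$ *negligible*. In both settings they are $O(\varepsilon^3)$. By Lemma 3.3, $M_j\le CMe^{CR}$.

### 5.1. The model connection

Normalize $Q_j$ so that $F_j=Q_0/Q_j$ satisfies $|F_j(\omega_j)|=1$. Let $\mathcal U_j$ be the disc with center $\omega_j$ and radius $c\delta\Im\omega_j$. For small $c$, the discs $\mathcal U_j$ and $\mathcal U_k$ are at distance at least $c\delta\max(\Im\omega_j,\Im\omega_k)$ from each other, even after their radii are doubled.

In $\mathcal U_j$ we use the coordinate $\zeta=\lambda_j(z-\omega_j)$, where $\lambda_j^2=S_j''(\omega_j)/2$. By (3.2),
$$S_j(z)-S_j(\omega_j)=\zeta^2+O\big(|\zeta|^3M_j^{-1/2}\big),\tag{5.1}$$
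and the error is at most $|\zeta|^2/4$.

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, with $\chi'$ even. In $\mathcal U_j$ put
$$\alpha=\chi(\Re\zeta),\qquad\beta=\chi(-\Im\zeta),\qquad\xi=e^{\theta_j}-1.$$
Consider the $2\times2$ form, with rows and columns labeled $0$ and $j$,
$$E=\frac1{1+\xi\alpha\beta}\begin{pmatrix}\xi\alpha\,d\beta&d\beta\\-\xi\,d\alpha&\xi\beta\,d\alpha\end{pmatrix}.$$
It is flat, since it equals $dg\,g^{-1}$ for $g=\left(\begin{smallmatrix}1&\beta\\-\xi\alpha&1\end{smallmatrix}\right)$. The 2-form
$$\mu_j=dE_{jj}=-dE_{00}=\frac{\xi\,d\beta\wedge d\alpha}{(1+\xi\alpha\beta)^2}$$
is supported in $|\zeta|\le\sqrt2$ and has total mass $\ln(1+\xi)=\theta_j$. Put
$$\Gamma_j(z)=\int\mathcal G(z,\cdot)\,\mu_j,\qquad\Gamma_0=-\sum_{j\ge1}\Gamma_j,\qquad\Gamma=\operatorname{diag}(\Gamma_0,\dots,\Gamma_s).$$
These functions are smooth on $\mathbb C$ and odd under conjugation.

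The diagonal part of the model connection $A^0$ is
$$-{*d\Gamma}=i(\Gamma_zdz-\Gamma_{\bar z}d\bar z),$$
so that $dA^0_{jj}=\mu_j$. In $\mathcal U_j$ define $\varphi_j$ by $\varphi_j(\omega_j)=0$ and
$$d\varphi_j=(A^0_{00}-A^0_{jj})-(E_{00}-E_{jj}).$$
The right side is closed and is $O(|\lambda_j|)$. Let $\psi_j$ be a standard radial cutoff supported in $\mathcal U_j$ and equal to $1$ on the disc of half the radius. The only nonzero off-diagonal entries of $A^0$ are
$$A^0_{0j}=\psi_je^{\varphi_j}E_{0j},\qquad A^0_{j0}=\psi_je^{-\varphi_j}E_{j0}.$$
Since $d\alpha$ is supported in $|\Re\zeta|\le1$ and $d\beta$ in $|\Im\zeta|\le1$, formula (5.1) gives
$$|\hat A^0_{0j}|+|\hat A^0_{j0}|\le C|\lambda_j|e^{-|\zeta|^2/2}.\tag{5.2}$$

Where $\psi_j=1$, the form $A^0$ is the direct sum of a diagonal gauge transform of $E$ and of closed scalar forms. Outside the discs it is diagonal and closed. So its curvature $\mathcal R=dA^0-A^0\wedge A^0$ is supported in the outer halves of the discs, and $\hat{\mathcal R}$ carries a factor $e^{-cM\delta^2}$. The diagonal part of $\mathcal R$ vanishes identically, because $d\alpha\wedge d\beta=0$ there.

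### 5.2. Removing the curvature

We measure sizes in the affine coordinate in which $\omega_1=i$, using the weight
$$\varpi(z)=\langle z\rangle^{-4}\prod_{j=1}^s\sigma(z,a_j)\sigma(z,b_j).$$
Passing to the coordinate in which $\omega_j=i$ changes all weights and sizes by factors of at most $Ce^{CR}$. The next lemma takes the place of steepest descent contours.

**Lemma 5.1.** *Let $F=Q_k/Q_j$ with $j\ne k$ in $\{0,\dots,s\}$. Let $f$ be a smooth real function on $\mathbb H$ with $|Ff|\le\varpi\langle z\rangle^{-4}$. Then there is a smooth real 1-form $X$ on $\mathbb H$ with*
$$dX=f\,dx\wedge dy,\qquad|FX|\le C(Me^R)^C\varpi\langle z\rangle^{-2}.$$
*It extends continuously to the real line away from the zeros and poles of $F$, and its $dx$ component vanishes there.*

*Proof.* Use the coordinate in which $\omega_{\max(j,k)}=i$. By Lemmas 3.1 and 3.3,
$$cM\delta\le|F'/F|\le CMe^{CR}\quad\text{on }\mathbb D.\tag{5.3}$$
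Put $\Pi(z)=\prod_l(z-a_l)(z-b_l)/(\langle a_l\rangle\langle b_l\rangle)$ and $q=2s+4$, so that $\varpi=|\Pi|\langle z\rangle^{-q}$. Extend $f$ by $f(\bar z)=f(z)$, and let $\phi=Ff/\Pi$. Then $|\phi|\le\langle z\rangle^{-q-4}$ and $\phi(\bar z)=\overline{\phi(z)}$.

Suppose first that $\int_{\mathbb C}P\phi=0$ for all real polynomials $P$ of degree at most $q$. Then
$$\mathcal C\phi=z^{-q-1}\mathcal C(z^{q+1}\phi)=O(\langle z\rangle^{-q-2}).$$
The function $\Pi F^{-1}\mathcal C\phi$ is real on $\mathbb R$, and its $\bar z$ derivative in $\mathbb H$ is $f$. So we can take
$$X=\tfrac12\Im\big(\Pi F^{-1}\mathcal C\phi\;dz\big).$$

In general, $\int_{\mathbb C}P\phi=2\int_{\mathbb H}u_Pf$, where $u_P=\Re(PF/\Pi)$. This is a functional of $P$ of norm at most $C$. Fix a smooth bump function $\psi\ge0$ supported in $\mathbb D$. On $\mathbb D$ we have $|\Pi|\ge c$ and $|\Pi|+|\Pi'|\le C$. Since $M\delta$ is large, (5.3) and the equivalence of norms on polynomials give
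$$\int\psi\,\frac{|\nabla u_P|^2}{|F|^2}=\int\psi\,\Big|\Big(\frac P\Pi\Big)'+\frac{F'}F\,\frac P\Pi\Big|^2\ge c\|P\|^2 .$$
Hence there is $P_0$ with $\|P_0\|\le C$ such that $X_0=-\psi|F|^{-2}{*du_{P_0}}$ satisfies $\int u_P\,dX_0=\int u_Pf$ for all $P$. By (5.3), $|FX_0|+|F\,dX_0|\le C(Me^R)^C$. Apply the first case to $f\,dx\wedge dy-dX_0$ and add $X_0$. $\square$

Diagonal entries are simpler. If $|f|\le\langle z\rangle^{-4}$, then $X=-{*d}\int_{\mathbb H}\mathcal G(\cdot,w)f(w)$ solves $dX=f\,dx\wedge dy$. It is continuous up to $\mathbb R$. It is $O(\langle z\rangle^{-2})$, because the odd extension of $f$ has integral zero.

**Proposition 5.2.** *There is an admissible connection $A=A^0+A^1$ with*
$$|\hat A^1|\le\mathcal N\langle z\rangle^{-2},\qquad|dA^1_{jj}|\le\mathcal N\varpi\langle z\rangle^{-4}.$$

*Proof.* We start from $A^0$ and iterate. Suppose that the current form $A$ has the following properties:

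- $|\hat A|\le C(Me^R)^C\langle z\rangle^{-2}$, with an extra factor $\varpi$ for off-diagonal entries;
- its curvature $\mathcal R$ takes values in $\mathfrak n^q$ and satisfies $|\hat{\mathcal R}|\le\mathcal N\varpi\langle z\rangle^{-4}$.

For $A^0$ these hold with $q=1$. Solve $dX=\mathcal R$ entry by entry and monomial by monomial, using Lemma 5.1 off the diagonal and the preceding remark on it. The space $\mathfrak n^q$ is spanned by matrices with a single monomial entry, so $X$ takes values in $\mathfrak n^q$.

The curvature of $A-X$ is $A\wedge X+X\wedge A-X\wedge X$, which takes values in $\mathfrak n^{q+1}$. Products of two diagonal entries cancel in this expression, and every other product carries a factor $\varpi$. So both properties persist. After a bounded number of steps the curvature is zero. Finally, $\vartheta_j-\theta_j=\int dA^1_{jj}$ is negligible, so $\vartheta_j\notin\mathfrak m^2$. $\square$

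### 5.3. Reduction to local integrals

Let $\mathsf O$ be the off-diagonal part of $\hat A^0$, and put $\Theta=e^{i\Gamma}\mathsf O_{\bar z}e^{-i\Gamma}$. This matrix is smooth and is supported in the discs $\mathcal U_j$ and their mirror images. It satisfies $\Theta(\bar z)=\overline{\Theta(z)}$.

**Proposition 5.3.** *Up to a negligible error, the element*
$$\Lambda(\theta)=\ln\mathbb E\exp\sum_j\theta_j\Big(h_j-\frac{\Im S_j(\omega_j)}\pi\Big)$$
*of $\mathfrak A$ equals $\Lambda_0+\Lambda_1+\Lambda_2$, where*
$$\Lambda_0=\frac1\pi\sum_{j\le k}\iint\mathcal G\,\mu_j\mu_k,\qquad\Lambda_1=\frac1\pi\sum_j\int\Im\big(S_j-S_j(\omega_j)\big)\mu_j,$$
$$\Lambda_2=-\sum_{q\ge1}\frac1q\sum_{j_1,\dots,j_q\ge1}\int_{\mathbb C^{2q}}\prod_{l=1}^q\frac{\Theta_{0j_l}(z_l)\,\Theta_{j_l0}(w_l)}{\pi^2(z_l-w_l)(w_l-z_{l+1})}.\tag{5.4}$$
*Here $z_{q+1}=z_1$, and the integral with $q=1$ is a principal value.*

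*Proof.* Apply Proposition 4.2 to the connection of Proposition 5.2:
$$\big(\Lambda(\vartheta)\big)^{\displaystyle\cdot}=\frac1\pi\sum_j\int_{\mathbb H}\Im\big(S_j-S_j(\omega_j)\big)\,d\dot A_{jj}+\mathcal I(A).$$
By (3.3) and the choice of $\varpi$, the sum equals $\dot\Lambda_1$ up to a negligible error. The functional $\mathcal I$ is a finite sum of multilinear forms that are bounded in the norm $\sup\langle z\rangle^2|\hat A|$. So $\mathcal I(A)-\mathcal I(A^0)$ is negligible as well.

We now compute $\mathcal I(A^0)$. Write $\Psi=e^{-i\Gamma}\tilde\Psi$, so that $\tilde\Psi_{\bar z}=\Theta\tilde\Psi$. Put
$$\Theta^\sharp=e^{i\Gamma}\mathsf O_ze^{-i\Gamma},\qquad\Xi=\tilde\Psi_z\tilde\Psi^{-1}-\Theta^\sharp-2i\Gamma_z .$$
Then
$$\mathcal I(A^0)=-\frac1\pi\int_{\mathbb C}\operatorname{Tr}\Big[\big(\dot\Theta-i\dot\Gamma_{\bar z}-i[\dot\Gamma,\Theta]\big)\Xi\Big].$$
The vanishing of the diagonal curvature of $A^0$ reads
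$$[\Theta,\Theta^\sharp]_{\rm diag}=2i\Gamma_{z\bar z}.\tag{5.5}$$
Since $\partial_{\bar z}(\tilde\Psi_z\tilde\Psi^{-1})=\Theta_z+[\Theta,\tilde\Psi_z\tilde\Psi^{-1}]$, identity (5.5) shows that $\Xi_{\bar z}-[\Theta,\Xi]$ has zero diagonal. Integration by parts therefore removes both terms containing $\dot\Gamma$. As $\operatorname{Tr}(\dot\Theta\Gamma_z)=0$, we are left with
$$\mathcal I(A^0)=\frac1\pi\int_{\mathbb C}\operatorname{Tr}(\dot\Theta\Theta^\sharp)-\frac1\pi\int_{\mathbb C}\operatorname{Tr}\big(\dot\Theta\,\tilde\Psi_z\tilde\Psi^{-1}\big).\tag{5.6}$$

In the first integral, (5.5) gives
$$\operatorname{Tr}(\dot\Theta\Theta^\sharp)=\operatorname{Tr}(\dot{\mathsf O}_{\bar z}\mathsf O_z)-2\operatorname{Tr}(\dot\Gamma\,\Gamma_{z\bar z}).$$
By reflection, the first summand integrates to $\big(\int_{\mathbb H}\operatorname{Tr}\mathsf O_{\bar z}\mathsf O_z\big)^{\displaystyle\cdot}$. This is zero, because $\nabla\alpha\cdot\nabla\beta=0$. The second summand contributes $\dot\Lambda_0$.

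For the second integral, let $\mathsf k(z,w)=1/(\pi(z-w))$. We have
$$\tilde\Psi(z)\tilde\Psi(w)^{-1}\mathsf k(z,w)=\sum_{q\ge0}\big((\mathcal C\Theta)^q\mathsf k(\cdot,w)\big)(z),$$
since both sides are the decaying fundamental solution of $\partial_{\bar z}-\Theta$. Subtract $\mathsf k(z,w)$, average over $w$ on a circle centered at $z$, and shrink the circle. This gives
$$\tilde\Psi_z\tilde\Psi^{-1}(z)=\pi\sum_{q\ge1}\int\mathsf k(z,z_1)\Theta(z_1)\mathsf k(z_1,z_2)\cdots\Theta(z_q)\mathsf k(z_q,z).$$
The term $q=1$ is a principal value, and the others converge absolutely. In a nonzero trace the indices alternate between $0$ and positive values. By cyclic symmetry, the second term of (5.6) is therefore $\dot\Lambda_2$.

None of these quantities has a constant term, so $\Lambda(\vartheta)-\Lambda_0-\Lambda_1-\Lambda_2$ is negligible. Each $\vartheta_j$ is divisible by $\theta_j$. Hence $\theta\mapsto\vartheta$ is an automorphism of $\mathfrak A$ at negligible distance from the identity. The coefficients of $\Lambda_0,\Lambda_1,\Lambda_2$ are $O((Me^R)^C)$, so applying the inverse automorphism completes the proof. $\square$

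## 6. Completing the proofs

### 6.1. Distinct points: Proof of Theorems 1.1 and 1.2

We work in setting (I). The cumulant is the coefficient of $\theta_1\cdots\theta_s$ in $\Lambda$, and $\Lambda_1$ does not contribute to it.

Here $\mu_j$ has density $\theta_j\chi'(\Re\zeta)\chi'(\Im\zeta)$ in the coordinate $\zeta$, so it is invariant under $\zeta\mapsto i\zeta$. Since $\mathcal G$ is harmonic off the diagonal, we get $\Gamma_k=\theta_k(\mathcal G(\cdot,\omega_k)+O(\varepsilon^4))$ on $\mathcal U_j$ for $j\ne k$. Thus $\Lambda_0$ contributes $1_{s=2}\mathcal G_{12}/\pi+O(\varepsilon^4)$.

Let $\Phi_{jk}$ be the holomorphic function in $\mathcal U_j$ with $\theta_k\Im\Phi_{jk}=\Gamma_k$ and $\Re\Phi_{jk}(\omega_j)=0$. Its $q$th Taylor coefficient in $\zeta$ is $O(\varepsilon^q)$ for $q\ge1$, and
$$\Phi_{jk}(\omega_j)=i\mathcal G_{jk}+O(\varepsilon^4),\qquad\Phi'_{jk}(\omega_j)=2i\,\partial\mathcal G_{jk}+O(\varepsilon^5|\lambda_j|).$$
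Put $\mathsf a_j=\psi_jF_j\alpha_{\bar z}$ and $\mathsf b_j=\psi_jF_j^{-1}\beta_{\bar z}$. Extend $\mathsf a_j,\mathsf b_j,\Phi_{jk}$ to the mirror disc by Schwarz reflection. Modulo $\theta_j$ we have $i(\Gamma_j-\Gamma_0)-\varphi_j=\sum_{k\ne j}\theta_k\Phi_{jk}$ in $\mathcal U_j$. Since $\theta_j^2=0$, it follows that
$$\Theta_{0j}(z)\Theta_{j0}(w)=-\theta_j\,\mathsf b_j(z)\mathsf a_j(w)\prod_{k\ne j}\Big(1+\theta_k\big(\Phi_{jk}(w)-\Phi_{jk}(z)\big)\Big).\tag{6.1}$$
The functions $\mathsf a_j,\mathsf b_j$ obey the Gaussian bound (5.2), which justifies the Taylor expansions below.

*Terms with $q\ge2$ in (5.4).* The indices $j_l$ are distinct, so $|w_l-z_{l+1}|\ge c\delta\Im\omega_{j_l}$. After integration over $z_l$ and $w_l$, the $l$th factor is $O(\varepsilon)$. It is $O(\varepsilon^2)$ if it contains a difference $\Phi(w_l)-\Phi(z_l)$, or if $z_l,w_l$ lie in opposite half planes. In the latter case we use $\mathcal G_{jk}\le C\ln(2/\delta)$.

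For $s\ge3$, either $q\ge3$ or some difference occurs. These terms are therefore $O(\varepsilon^3)$.

For $s=q=2$ it remains to treat the case in which each pair $z_l,w_l$ lies in one disc. Replace $F_j$ by $F_j(\omega_j)e^{\zeta^2}$, and replace $w_l-z_{l+1}$ by its value at the centers. The error is $O(\varepsilon^3)$. The remaining integral vanishes by the symmetry $\zeta\mapsto-\zeta$.

*Terms with $q=1$.* By (6.1), they contribute
$$-\frac1{\pi^2}\sum_j\iint\frac{\mathsf b_j(z)\mathsf a_j(w)}{(z-w)^2}\prod_{k\ne j}\big(\Phi_{jk}(w)-\Phi_{jk}(z)\big).\tag{6.2}$$
Put $y_j=\Im S_j(\omega_j)$. Gaussian integration gives
$$\int_{\mathcal U_j}\mathsf a_j=\frac{\sqrt\pi\,e^{iy_j}}{2\lambda_j}\big(1+O(\varepsilon)\big),\qquad\int_{\mathcal U_j}\mathsf b_j=-\frac{i\sqrt\pi\,e^{-iy_j}}{2\lambda_j}\big(1+O(\varepsilon)\big).\tag{6.3}$$

First let $w\in\mathcal U_j$, and let $z$ lie in the mirror disc. Freeze the other factors at $w=\omega_j$, $z=\bar\omega_j$. By (6.3), this part of (6.2) equals
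$$\frac{i\,e^{2iy_j}}{8\pi M_j}\prod_{k\ne j}2i\mathcal G_{jk}+O(\varepsilon^3).$$
Adding the complex conjugate gives the oscillating sum in (1.4).

Now let both $z$ and $w$ lie in $\mathcal U_j$. This part is $O(\varepsilon^{s-1})$, which suffices for $s\ge4$. For $s=3$, formula (6.3) shows that it equals
$$\frac{i}{2\pi S_j''(\omega_j)}\prod_{k\ne j}\Phi_{jk}'(\omega_j)+O(\varepsilon^3).$$
Adding the conjugate gives the second term of (1.4).

For $s=2$, let $\zeta,\zeta'$ be the coordinates of $w,z$. Up to $O(\varepsilon^3)$, we integrate a linear combination of
$$\frac1{\zeta-\zeta'},\qquad\frac{\zeta+\zeta'}{\zeta-\zeta'},\qquad\frac{\zeta^3-\zeta'^3}{\zeta-\zeta'}$$
against the weight $\psi_j(w)\psi_j(z)e^{\zeta^2-\zeta'^2}\chi'(\Re\zeta)\chi'(\Im\zeta')$. The substitution $(\zeta,\zeta')\mapsto(i\zeta',i\zeta)$ preserves this weight and multiplies the three functions by $i,-1,-1$. So all three integrals vanish.

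This proves Theorem 1.2. Both correction terms in (1.4) are $O(\varepsilon^2)$. By (3.4), $\mathcal G_{12}=\mathcal G(\mathsf w_1,\mathsf w_2)+O(1/(M\delta))$. Theorem 1.1 follows. $\square$

### 6.2. Fixed shape: Proof of Corollary 1.3

A simple root of (1.1) depends smoothly on the coefficients. Hence $\mathsf w_j/N$ is within $O(1/N)$ of its limit, and $M$ has order $N$. Theorem 1.1 gives the rate for cumulants, and therefore for moments.

For optimality, move $p_1$ by $0,1,2,3$ lattice steps in such a way that only one endpoint $e\in\{a_1,b_1\}$ changes. Each step adds $\pm\ln(z-e+O(1))$ to $S_1$. So the steps move $\omega_1/N$ by amounts $O(1/N)$ that agree up to $O(N^{-2})$. Each step changes $2\Im S_1(\omega_1)$ by $\pm2\arg(\omega_1-e)+o(1)$.

The limiting angles for $e=a_1$ and $e=b_1$ are distinct and lie in $(0,\pi)$. Choose $e$ so that the angle is not $\pi/2$. The phase increment then has a limit outside $\pi\mathbb Z$.

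Take the two second differences of the error along these four points. By (1.4), all contributions are $o(1/N)$, except that of the oscillating term with $j=1$. That term has amplitude of order $1/N$, since $\mathcal G_{1k}>0$. By the choice of $e$, at least one of its two second differences has order exactly $1/N$. Hence the error is at least $\mathrm{const}/N$ at one of the four points. $\square$

### 6.3. One point: Proof of Theorem 1.4

*Large $M$.* We apply Proposition 5.3 in setting (II). On the support of $\mu_1\otimes\mu_1$,
$$\mathcal G=\frac{\ln M}{4\pi}-\frac{\ln|\zeta-\zeta'|}{2\pi}+O(1).$$
Therefore $\Lambda_0=\theta_1^2\ln M/(4\pi^2)+O(1)$. By (5.1), $\Lambda_1=O(1)$.

In $\mathcal U_1$, each entry of $\Theta$ is $e^{\pm2i\Gamma_1(\omega_1)}$ times a function obeying (5.2), and $\Gamma_1(\omega_1)=O(\ln M)$. If all variables in (5.4) lie in one disc, these constant factors cancel. The integral is then $O(1)$ by scaling; for $q=1$ we use the $L^2$ bound for the Beurling transform. If both discs occur, at least two denominators have size $\Im\omega_1$, and the integral is $O((\ln M)^r/M)$.

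Thus $\Lambda_2=O(1)$. Together with (3.4), this proves the theorem when $M(p)$ exceeds a constant depending on $r$. The argument applies to any finite top row whose lattice action has a critical point with large $M$.

*Bounded $M$.* We create a critical point by adding boundedly many particles and holes. Let $S=S_p$ and $I_p=\mathbb Z\cap(a,b)$, with $a,b$ half-integers.

**Lemma 6.1.** *For every integer $K\ge2$ there are $t_1<a<t_2<b<t_3$ such that*
$$\tilde S(z)=S(z)+K\big(\ln(z-t_1)-\ln(z-t_2)+\ln(z-t_3)\big)$$
*has a critical point in $\mathbb H$ with $\tilde M\ge\pi(K-1)/4$.*

*Proof.* We may take $p=(x,n)$ to be a lattice point. Let $y(t)=\Im S(t+i0)/\pi$. This integer-valued function has unit jumps. It decreases from $n$ on $(-\infty,a)$, increases on $(a,b)$, and decreases to $0$ on $(b,\infty)$, all in the weak sense. Put
$$k_-=\max(y(a),0)\le k_+=\min(y(b),n).$$
For an integer $k\in[k_-,k_+]$, let $J_k$ be the set of triples $t_1<a<t_2<b<t_3$ lying in the closure of $\{y=k\}$. Each $J_k$ is a nonempty product of intervals, and consecutive ones intersect. Hence the following set of pairs (triple, level) is connected:
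$$J=\bigcup_kJ_k\times\Big[k+\frac{K-1}2,\ k+\frac{K+1}2\Big].$$

For a triple in $J_k$, the boundary values of $\Im\tilde S/\pi$ are at least $k+K$ on $(-\infty,t_1)\cup(t_2,t_3)$ and at most $k$ elsewhere. Also $|\Re\tilde S|\to\infty$ at $t_1,t_2,t_3,\infty$. So $\tilde S$ is proper over the strip $\pi k<\Im\tilde S<\pi(k+K)$.

Suppose that no point of $J$, with level $l$, has a critical point on $\{\Im\tilde S=\pi l\}$. Then this level set always consists of two disjoint arcs that pair up $t_1,t_2,t_3,\infty$. So exactly one of the following holds:

- $(+)$ a path in $\{\Im\tilde S>\pi l\}$ joins $(-\infty,t_1)$ to $(t_2,t_3)$;
- $(-)$ a path in $\{\Im\tilde S<\pi l\}$ joins $(t_1,t_2)$ to $(t_3,\infty)$.

The paths are taken to avoid the singular points, so both conditions are open in $J$.

Condition $(+)$ occurs for $k=k_-$. If $k_-=y(a)$, take a small semicircle around $a$ and let $t_1,t_2\to a$. If $k_-=0$, take a large semicircle and let $t_3\to\infty$. In the same way $(-)$ occurs for $k=k_+$, by letting $t_2,t_3\to b$ or $t_1\to-\infty$. This contradicts the connectedness of $J$.

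So for some triple there is a critical point $\tilde\omega$ whose value is at distance at least $\varrho=\pi(K-1)/2$ from the boundary of the strip. The function $\tilde S$ is of the form (3.1), so $\tilde\omega$ is simple and unique. By properness, the local inverse of $(\tilde S-\tilde S(\tilde\omega))^{1/2}$ extends to a holomorphic map from the disc of radius $\sqrt\varrho$ into $\mathbb H$. The Schwarz–Pick lemma gives
$$\frac2{|\tilde S''(\tilde\omega)|}\le\frac{4(\Im\tilde\omega)^2}\varrho,$$
that is, $\tilde M\ge\varrho/2$. $\square$

Fix a large $K$, depending only on $r$. Split each $t_l$ into $K$ distinct nearby nonintegral rationals with odd denominators. The critical point persists, with $\tilde M\ge K/2$. Then dilate by an odd integer that clears the denominators.

By Lemma 2.3(i), the law of $h(p)$ is realized by a top row $T'$ and the dilated interval $I'$. The function $\tilde S$ becomes, up to a real constant, the lattice action of a top row $\tilde T$ with the same interval $I'$. The counting functions of $T'$ and $\tilde T$ differ by at most $K$.

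Lemma 3.2, applied from $\tilde S$ to $\mathsf S_p$, shows that $\tilde M\le C(K+M(p))$. Thus $\tilde M$ is large but bounded. By the first part of the proof, $\tilde h$ has bounded central moments up to order $2r$. By Lemma 2.3(ii), so does $h(p)$. This completes the proof of Theorem 1.4. $\square$

### 6.4. Convergence to $\mathsf{GFF}$: Proof of Theorem 1.5

Write $\mathsf M=\mathsf M_\nu$. Both $\mathcal G$ and $\operatorname{dist}$ are invariant under $f_\nu$. By Lemma 3.3, the function $M(\mathsf w^{-1}(f_\nu(z)))$ is comparable to $\mathsf M$ on each compact subset of $\mathbb H$. Constants below may depend on that subset.

Suppose that $\mathsf M\to\infty$. An $s$th moment of pairings is the integral of $\mathbb E\prod_jH_\nu(z_j)$ against the test functions. Let $\delta$ be the separation of $z_1,\dots,z_s$, defined as in Section 1.4, and split the integral at $\delta^2=C\ln\mathsf M/\mathsf M$.

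Above this threshold, Theorem 1.1 and the moment–cumulant formula give Wick's formula with error
$$O\big((\ln\mathsf M)^{s/2}/(\mathsf M\delta^2)\big).$$
The integral of $\delta^{-2}$ over this region is $O(\ln\mathsf M)$.

The remaining region has volume $O(\ln\mathsf M/\mathsf M)$. On it, $\mathbb E\prod_j|H_\nu(z_j)|=O((\ln\mathsf M)^{s/2})$ by Theorem 1.4 and Hölder's inequality. The Wick sum has only logarithmic singularities, so its integral over this region is also $O((\ln\mathsf M)^{s/2+1}/\mathsf M)$. This proves the stated rate. Weak convergence follows, because Gaussian laws are determined by their moments.

The same two estimates give
$$|\mathbb EH_\nu(z)H_\nu(z')|\le C\ln\big(2+|z-z'|^{-1}\big)$$
on compact sets. For $0<\epsilon<1$, the kernel of the squared $H^{-\epsilon}$ norm is $O(|z-z'|^{2\epsilon-2})$. So $\mathbb E\|\psi H_\nu\|^2_{H^{-\epsilon}}$ is bounded for every smooth cutoff $\psi$. Since $\epsilon$ is arbitrary, the compact Sobolev embedding gives tightness.

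Conversely, suppose that $\mathsf M_\nu$ is bounded along a subsequence. By Theorem 1.4, $\mathbb EH_\nu(z)^2\le C$ on a fixed disc around $i$ along that subsequence. Hence $\mathbb E\big(\int\phi H_\nu\big)^2\le C\|\phi\|_{L^1}^2$ for all test functions $\phi$ supported in the disc. By Fatou's lemma, any weak limit satisfies the same bound. The Gaussian free field does not, because $\mathcal G(z,w)\to\infty$ as $w\to z$. $\square$
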